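# Directed Multicut with Three Terminal Pairs is Solvable in Single-Exponential Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a directed graph, pairs of terminals $(s_i,t_i)$, and an integer $k$, the Directed Multicut problem asks for at most $k$ non-terminal vertices that meet all paths from $s_i$ to $t_i$, for every $i$. It is W[1]-hard for four pairs. For three pairs, Hatzel et al. [SODA 2023] proved fixed-parameter tractability through a model-checking meta-theorem, with no explicit bound on the running time.

We give a deterministic algorithm for three pairs that runs in time $2^{O(k^2\log k)}n^{O(1)}$. It reduces the problem to the Forest CSP that Kratsch et al. [SODA 2021] introduced for Optimal Discretization. The method extends to any number of terminals, provided that each sink may remain reachable from at most two sources.

On the way we give a short proof of directed flow-augmentation. It lowers the cost of that technique from $2^{O(k^4\log k)}$ to $2^{O(k^2\log k)}$, up to polynomial factors.

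## 1 Introduction

Separating terminals by deleting few vertices is a central theme of parameterized algorithms, and Multicut is the basic problem of this kind. In undirected graphs it is fixed-parameter tractable in the solution size [2, 10]. In directed graphs its complexity depends on the number of terminal pairs, and three is the last tractable value [7, 11]. It has remained open whether this case can be solved with a single-exponential, that is $2^{\mathrm{poly}(k)}$, dependence on the parameter. We show that it can.

An instance of Directed Multicut consists of a digraph $G$ on $n$ vertices, a set of ordered pairs of vertices called *demands*, and an integer $k$. The first vertex of a demand is a *source*, the second is a *sink*, and both are *terminals*. A *solution* is a set $S$ of at most $k$ non-terminal vertices such that $G-S$ has no path from $s$ to $t$ for any demand $(s,t)$.

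**Theorem 1.1.** *Directed Multicut with three terminal pairs can be solved deterministically in time $2^{O(k^2\log k)}n^{O(1)}$.*

A source $s$ is *exempt* for a sink $t$ if $(s,t)$ is not a demand. The *slack* of an instance is the largest number of sources that are exempt for one sink. Directed Multiway Cut has slack one, and three pairs have slack at most two. The next theorem covers both, with no bound on the number of terminals.

**Theorem 1.2.** *Directed Multicut with slack at most two can be solved deterministically in time $2^{O(k^3\log k)}n^{O(1)}$.*

The value two is best possible unless FPT = W[1], because four pairs have slack at most three. Both theorems use a faster form of flow-augmentation. Here $G+A$ denotes $G$ with the pairs in $A$ added as arcs of infinite capacity.

**Theorem 1.3.** *Given a digraph $G$, vertices $s,t$, and an integer $k$, one can list $(k\log n)^{O(k^2)}$ sets $A\subseteq V(G)^2$ in time $(k\log n)^{O(k^2)}n^{O(1)}$ with the following property. Every inclusion-minimal $s$–$t$ cut of at most $k$ arcs is a minimum $s$–$t$ cut of $G+A$ for some listed $A$.*

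Throughout, logarithms are binary, $k\ge2$, and $n\ge4$. Since $e^y\ge y^x/x!$, every positive integer $x$ satisfies

$$(\log n)^x\le (2x)^x\,n. \tag{1}$$

Thus the running time in Theorem 1.3 is $2^{O(k^2\log k)}n^{O(1)}$.

**Motivation and related work.** Three lines of work lead to these results.

The first concerns Directed Multicut itself. Marx and Razgon [10] proved it W[1]-hard, and Pilipczuk and Wahlström [11] showed that four pairs suffice for this. Chitnis, Hajiaghayi, and Marx [4] proved that Directed Multiway Cut, and with it the case of two pairs, is fixed-parameter tractable. Chitnis et al. [3] improved the time to $2^{O(k^2)}n^{O(1)}$. Hatzel et al. [7] gave a randomized fixed-parameter algorithm for three pairs. It relies on first-order model checking for ordered structures of bounded twin-width [1], and its dependence on $k$ is large and not explicit. We know of no later improvement. Recent work treats undirected graphs [5] and Eulerian digraphs [6].

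The second is flow-augmentation, due to Kim, Kratsch, Pilipczuk, and Wahlström [8]. Their deterministic version lists $2^{O(k^4\log k)}(\log n)^{O(k^3)}$ sets, and Theorem 1.3 improves both factors. As a first consequence, a lightest $s$–$t$ cut among those with at most $k$ arcs can be found in time $2^{O(k^2\log k)}n^{O(1)}$: for each listed $A$, compute a lightest minimum-cardinality cut of $G+A$. We do not improve their randomized version, whose success probability is independent of $n$.

The third is the work of Kratsch, Masařík, Muzi, Pilipczuk, and Sorge [9] on Optimal Discretization. They turn each unknown element of a solution into a variable over a large ordered domain. They then branch and filter until every constraint is either monotone or a short composition of *segment reversions*. They call the resulting problem Forest CSP and solve it by an explicit algorithm.

**Our approach.** We carry out the plan of [9] for Directed Multicut and use their algorithm as the last step.

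Our opening steps come from Hatzel et al. [7]: remove shadows, augment one flow for each pair, and make each flow path a variable. They also observed that common ancestors and descendants of vertices on a flow path, which they call soybeans, restrict the permutations that link these variables. They use this to exclude large grid minors.

We prove a stronger and explicit statement. After branching, each permutation is a composition of $O(k)$ segment reversions, so twin-width is not needed. Our proof of flow-augmentation also treats flow paths as variables. It guesses a monotone constraint that the sought cut violates and adds its negation to the graph.

**Organization of the paper.** Section 2 is an informal overview and may be skipped. Section 3 recalls Forest CSP and proves two lemmas on ordered sets. Section 4 proves Theorem 1.3, and Section 5 proves Theorems 1.1 and 1.2. Section 6 lists open questions.

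## 2 Overview

**Cuts as variables.** Let $S$ be a solution, and let $S_i\subseteq S$ be a minimal set separating the $i$th pair. Flow-augmentation makes $S_i$ a minimum cut, so $S_i$ has exactly one vertex on each of at most $k$ flow paths. Each path becomes a variable that ranges over its vertices. The requirement that the chosen vertices form a cut is a conjunction of monotone binary constraints.

**Difficult constraints.** The budget applies to the union of the sets $S_i$, so we guess which paths choose the same vertex. Suppose a path $P$ of the first flow and a path $Q$ of the second both choose $z$. They may visit their common vertices in different orders. Equality of the two variables is therefore a permutation constraint, and such constraints are intractable in general.

**Why three pairs help.** After shadow removal, every non-terminal vertex of $G-S$ is reached by some source and reaches some sink. Let $w$ come after $z$ on $P$ and before $z$ on $Q$. Then $s_1$ does not reach $w$, and $w$ does not reach $t_2$. Also, $w$ cannot both be reached by $s_3$ and reach $t_3$. Hence $s_2$ reaches $w$, or $w$ reaches $t_1$.

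We arrange that $P$ splits into $O(k)$ segments with a common source each, and $Q$ into $O(k)$ segments with a common sink each. The vertices $w$ as above then form a union of $O(k)$ segments of the two paths.

**Guessing scales.** We cannot afford to guess the ends of these segments. We can afford to guess the first bit in which the rank of each end differs from the rank of $z$. This costs $(\log n)^{O(k)}$ branches, which is harmless by (1), and it is enough to obtain segment reversions. A similar guess drives the proof of flow-augmentation.

## 3 Orders, trees, and segment reversions

### 3.1 Basic definitions and observations

A *segment* of a linear order is a set of consecutive elements. A *segment reversion* of $[m]=\{1,\dots,m\}$ is a permutation that partitions $[m]$ into segments and reverses each of them. A relation $R\subseteq[m]\times[m']$ is *downwards-closed* if decreasing either coordinate of a pair in $R$ gives a pair in $R$.

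An instance of *Forest CSP* has a forest whose vertices are the variables. All variables of one tree share a domain $[m]$. Each edge $xy$ carries a segment reversion $g$ and requires $y=g(x)$. In addition, there are downwards-closed binary constraints on arbitrary pairs of variables.

**Theorem 3.1** ([9, Lemma 4.2]). *Let $\sigma$ be the total number of variables, trees, and constraints of a Forest CSP instance $I$. In time $2^{O(\sigma\log\sigma)}|I|^{O(1)}$ one can find a satisfying assignment or conclude that none exists.*

Now let $D$ carry two linear orders $<_1$ and $<_2$. A pair of elements is *inverted* if the orders disagree on it. Suppose $D$ is partitioned into sets that are segments in both orders. Then $D$ is their *direct sum* if they appear in the same sequence in both orders, and their *skew sum* if they appear in opposite sequences.

A set with at most one element has *height* $0$. A direct or skew sum of sets of height at most $d$ has height at most $d+1$. Every subset inherits such a decomposition.

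**Observation 3.2.** *If $D$ has height at most $d$, then the map from ranks in $<_1$ to ranks in $<_2$ is a composition of $2d$ segment reversions. They can be read off the decomposition.*

*Proof.* For a skew sum, reverse the whole set and then reverse each summand. For a direct sum, apply the identity twice. Each summand now occupies its final positions, and we continue in all summands in parallel. ∎

### 3.2 Elements with simple inversions

Put $\mathrm{inv}(e)=\{w\in D: e<_1w,\ w<_2e\}$. We call $e$ *$c$-simple* if $\mathrm{inv}(e)=B_1\cup B_2$, where $B_\nu$ is a union of at most $c$ segments of $<_\nu$ for $\nu=1,2$.

**Lemma 3.3.** *Given $D$ with $|D|\le n$ and an integer $c\geq1$, one can list $(\log n)^{O(c)}$ subsets of $D$ that together contain all $c$-simple elements. Each comes with a decomposition of height at most $4c+2$. The running time is $(\log n)^{O(c)}n^{O(1)}$.*

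*Proof.* Write the ranks in each order as strings of $h=\lceil\log n\rceil$ bits, most significant first. For $e\ne w$, let $\ell_\nu(e,w)$ be the first position in which their ranks in $<_\nu$ differ.

*Guessing.* Let $e$ be $c$-simple, with sets $B_1,B_2$. For $l\in[h]$ define

$$C_1^l=\{w: e<_1w,\ \ell_1(e,w)=l\},\qquad C_2^l=\{w: w<_2e,\ \ell_2(e,w)=l\}.$$

For fixed $\nu$ these sets are disjoint segments of $<_\nu$. They approach $e$ as $l$ grows, and they cover $B_\nu$.

Call $l$ *$\nu$-dirty* if $C_\nu^l$ meets both $B_\nu$ and its complement. There are at most $2c$ such positions. For each segment of $B_\nu$, take the range from the smallest to the largest $l$ for which $C^l_\nu$ meets that segment. Let $\Lambda_\nu$ be the union of these at most $c$ ranges. If $l$ is not $\nu$-dirty and $w\in C_\nu^l$, then $w\in B_\nu$ if and only if $l\in\Lambda_\nu$.

We guess $\Lambda_1$, $\Lambda_2$, the dirty positions, and the bits of $e$ in those positions. There are $h^{O(c)}$ options.

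*Filtering.* Let $D_0$ consist of the elements that have the guessed bits. Let $D_1$ consist of those $f\in D_0$ such that, for all $w\in D_0\setminus\{f\}$,

$$w\in\mathrm{inv}(f)\iff \big(f<_1w\text{ and }\ell_1(f,w)\in\Lambda_1\big)\text{ or }\big(w<_2f\text{ and }\ell_2(f,w)\in\Lambda_2\big).$$

For the correct guess, $e\in D_1$, because no element of $D_0$ differs from $e$ in a dirty position. For any guess, apply the condition to both members of a pair $f,w\in D_1$. This gives

$$\{f,w\}\text{ is inverted}\iff \ell_1(f,w)\in\Lambda_1\text{ or }\ell_2(f,w)\in\Lambda_2. \tag{2}$$

*Decomposing.* For each $\nu$, cut $[h]$ into at most $2c+1$ ranges, called *bands*, each contained in $\Lambda_\nu$ or disjoint from it. Suppose the ranks in $<_\nu$ of the elements of $E\subseteq D_1$ agree outside the last $d_\nu$ bands, for $\nu=1,2$. We show by induction on $d=d_1+d_2$ that $E$ can be partitioned into at most $2^d$ sets of height at most $d$. Applying this to $D_1$ proves the lemma.

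If $d_1=0$ or $d_2=0$, then $|E|\le1$. Otherwise, group $E$ into *columns* by the bits in the next band for $<_1$, and into *rows* by the bits in the next band for $<_2$. The induction hypothesis applies to every subset of a row or of a column.

If the next band for $<_1$ lies in $\Lambda_1$, then by (2) the set $E$ is the skew sum of its columns. We partition each column by induction and unite the parts that have the same index. The case where the next band for $<_2$ lies in $\Lambda_2$ is symmetric.

In the remaining case, (2) shows that two elements in different rows and different columns are never inverted. Color an element red if it lies in the lowest row met by its column, and blue otherwise.

- Red elements in different rows lie in different columns. Hence the red set is the direct sum of its rows.
- Blue elements in different columns lie in different rows. Otherwise the later of the two columns contains an element in a lower row, and that element is inverted with the blue element of the earlier column. Hence the blue set is the direct sum of its columns.

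Treating each color as in the previous case gives at most $2\cdot2^{d-1}$ parts. ∎

### 3.3 Aligning the leaves of a tree

Let $\mathcal T$ be a rooted tree whose nodes have integer *times*. Assume that times never decrease from parent to child and that the leaves have distinct times. An edge *crosses* $\theta$ if the parent has time at most $\theta$ and the child has time greater than $\theta$.

A set $L$ of leaves, ordered by time, is *aligned* if two conditions hold for every node $v$:

- the members of $L$ below $v$ form a segment of $L$;
- at most two children of $v$ have members of $L$ below them.

Here a leaf counts as being below itself.

**Lemma 3.4.** *If every integer is crossed by at most $k$ edges, then the leaves can be partitioned into at most $(k+2)!$ aligned sets in polynomial time.*

*Proof.* The *span* of a non-root node $v$ is the interval from the time of its parent to the time of the last leaf below $v$. The *width* of a tree is the maximum size of a family of non-root nodes, none an ancestor of another, whose spans have a common point.

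Consider such a family with common point $\theta$. For at most one member $v$, the last leaf below $v$ has time $\theta$. For every other member, the path from its parent to that leaf contains an edge crossing $\theta$, and these edges are distinct. So the width is at most $k+1$.

We show by induction that $(w+1)!$ aligned sets suffice for width at most $w$. A tree of width $0$ is a single node. Otherwise, let $M$ be the path from the root to the last leaf. A *twig* is the subtree rooted at a node outside $M$ whose parent is on $M$. Its span is the span of its root.

Every point lies in the spans of at most $w$ twigs. We can therefore color the twigs greedily with $w$ colors so that twigs of one color have disjoint spans. Moreover, each twig has width at most $w-1$. Indeed, the sibling of its root that lies on $M$ has a span containing all spans in the twig, so it extends any family there.

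Label each leaf of a twig by the color of the twig and the index of its set in the twig's own partition. Give the last leaf a separate label. This uses at most $w\cdot w!+1\le(w+1)!$ labels.

Twigs of one color hang at distinct nodes of $M$, and they appear along $M$ in the order of their disjoint spans. So within one label class, the leaves of each twig are consecutive, and the leaves below a node of $M$ form a suffix. Each node of $M$ has at most two children with such leaves below them. Nodes inside twigs are covered by induction. ∎

## 4 Flow-augmentation

A *network* $N$ is a digraph with distinguished nodes $s$ and $t$ in which each arc has *unit* or *infinite* capacity. We use the following terms.

- A *side* is a set of nodes containing $s$ but not $t$. Its *capacity* is the total capacity of the arcs leaving it. A side of minimum capacity is a *minimum side*.
- A *flow* is a family of simple $s$–$t$ paths, no two of which share a unit arc.
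- A *link* for a flow is a path, possibly a single node, that uses no unit arc of that flow.

If a side has capacity at most $|\mathcal P|$ for a flow $\mathcal P$, then each path of $\mathcal P$ leaves it exactly once, through a unit arc, and no other arc leaves it. Minimum sides are closed under union and intersection.

Call a side $X$ *admissible* if its capacity is at most $k$ and all its nodes are reachable from $s$ inside $X$. These sides correspond to the star cuts of [8].

**Lemma 4.1.** *Given a network $N$ on $n$ nodes, one can list in time $(k\log n)^{O(k^2)}n^{O(1)}$ at most $(k\log n)^{O(k^2)}$ pairs $(A,\mathcal P)$, where $\mathcal P$ is a maximum flow of $N+A$ and $|\mathcal P|\le k$. For every admissible side $X$, some listed pair satisfies the following:*

1. *No arc of $A$ leaves $X$.*
2. *Every path of $\mathcal P$ leaves $X$ exactly once.*
3. *The arcs through which these paths leave $X$ form an $s$–$t$ cut of $N+A$.*

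*Proof.* The algorithm is recursive and starts with $A=\emptyset$. A call computes a maximum flow of $N+A$, and stops if its value $\lambda$ exceeds $k$. Otherwise it performs the two steps below. We follow the branch whose guesses are correct for $X$. On that branch no added arc leaves $X$, so $\lambda\le k$.

**Step 1: straightening the paths.** Let $h=\lceil\log n\rceil$. Pad each flow path $P$ with loops at $t$ until it has $2^h$ arcs, and number the arcs in order by $h$-bit strings.

For the analysis, perform a binary search on $P$. It maintains a subpath that starts in $X$ and ends outside $X$. In round $l$ it keeps the second half if the middle node is in $X$, and the first half otherwise. After $h$ rounds it has found an arc $e_P$ leaving $X$, and round $l$ has determined bit $l$ of that arc.

The two ends of a discarded half are either both in $X$ or both outside $X$. Call position $l$ *dirty* for $P$ if the half discarded in round $l$ has nodes both in and outside $X$. Such a half contains an arc leaving $X$. These arcs are unit arcs, so they are distinct over all rounds and all paths. There are therefore at most $k$ dirty positions in total.

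The algorithm guesses the dirty positions of each path $P$ and the bits of $e_P$ in them. This gives at most $(2kh+1)^k$ options. It keeps the arcs of $P$ that have the guessed bits. It replaces each maximal stretch of other arcs by a single arc, which it adds to $A$. After removing loops, we obtain a flow $\mathcal P$ of value $\lambda$ in the enlarged network.

A kept arc other than $e_P$ first differs from $e_P$ in a position that is not dirty. So it lies in a discarded half that is entirely inside $X$ if it precedes $e_P$, and entirely outside $X$ if it follows $e_P$. Hence the new path meets $X$ in a prefix and leaves it through $e_P$. Conditions 1 and 2 now hold.

If $\mathcal P$ is a maximum flow, the algorithm lists $(A,\mathcal P)$. If condition 3 holds, then $\mathcal P$ is indeed maximum and we are done. Suppose that it fails.

**Step 2: negating a constraint.** Take an $s$–$t$ path that avoids all arcs $e_P$, and let $e$ be its last arc leaving $X$. Then $e$ lies on no path of $\mathcal P$. As $X$ is admissible, we may reroute the part before $e$ inside $X$.

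From $e$, follow this path backwards and forwards to the nearest nodes that lie on paths of $\mathcal P$. They exist because $s$ and $t$ lie on all these paths, and $\lambda\geq1$ since an $s$–$t$ path exists. We obtain paths $P,Q\in\mathcal P$, possibly equal, and a link from a node $v\in P\cap X$ to a node $u\in Q\setminus X$.

The algorithm guesses $P$ and $Q$. It then adds to $A$ all pairs $(y,x)$, with $y$ on $Q$ and $x$ on $P$, such that

> no link leads from a node strictly before $x$ on $P$ to a node strictly after $y$ on $Q$.

Links are taken in the network as it was before this addition.

No new arc leaves $X$. Indeed, if $y\in X$ and $x\notin X$, then $v$ is strictly before $x$ and $u$ is strictly after $y$. So $(y,x)$ is not added.

The maximum flow value now exceeds $\lambda$, whatever was guessed. Suppose some side $C$ still had capacity at most $\lambda$. Then $C$ meets each path of $\mathcal P$ in a prefix, and no link leaves $C$. Let $x$ be the first node of $P$ outside $C$, and let $y$ be the last node of $Q$ inside $C$. The pair $(y,x)$ was added. It leaves $C$ and has infinite capacity, which is a contradiction.

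The algorithm now recurses. Each call branches into at most $k^2(2kh+1)^k$ calls with a larger flow value, so the recursion has depth at most $k+1$. The bounds follow. ∎

*Proof of Theorem 1.3.* Let $Z$ be a minimal cut with at most $k$ arcs, and let $X$ be the set reachable from $s$ in $G-Z$. Then $X$ is admissible, and the arcs leaving it are exactly those of $Z$. Take the pair $(A,\mathcal P)$ from Lemma 4.1. By condition 1, $Z$ is a cut of $G+A$. By conditions 2 and 3 and the minimality of $Z$, we have $|Z|=|\mathcal P|$. ∎

## 5 From Directed Multicut to Forest CSP

We first bound the running time in terms of the number of sources.

**Lemma 5.1.** *Directed Multicut with $r$ sources and slack at most two can be solved in time $2^{O(rk^2\log(rk))}n^{O(1)}$.*

Theorem 1.1 is the case $r\le3$. We prove the lemma in Sections 5.1–5.4 and deduce Theorem 1.2 in Section 5.5.

### 5.1 Shadows and networks

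To *bypass* a vertex set $Z$, add an arc $uv$ for every $u$–$v$ path whose inner vertices lie in $Z$, and then delete $Z$. For any $S$ disjoint from $Z$, this preserves reachability in $G-S$ among the remaining vertices.

Give each source a new in-neighbor and each sink a new out-neighbor. Move the demands to the new vertices and bypass the old terminals. We may thus assume that sources and sinks are distinct, sources have no incoming arcs, and sinks have no outgoing arcs. Let the sources be $s_1,\dots,s_r$, and let $T_i$ be the set of sinks that $s_i$ must not reach.

A non-terminal vertex of $G-S$ is *in the shadow* of $S$ if, in $G-S$, it is reached by no source or reaches no sink. We use the following result, applied to the family of demand paths.

**Theorem 5.2** (covering the shadow [3, Section 3]). *In time $2^{O(k^2)}n^{O(1)}$ one can list $2^{O(k^2)}\log^2n$ sets of non-terminal vertices with the following property. If a solution exists, then for some solution $S$ some listed set is disjoint from $S$ and contains the shadow of $S$.*

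**Branching step A: shadows.** We guess this set and bypass it. This creates no new solutions. In the correct branch there is now a solution $S$ with empty shadow, which we fix.

For each $i$ we build a network $N_i$. Split each non-terminal vertex $v$ into a unit arc $v^-v^+$. Incoming arcs of $v$ enter $v^-$, and outgoing arcs leave $v^+$. Add distinguished nodes $s^\circ$ and $t^\circ$, the arc $s^\circ s_i$, and the arcs $tt^\circ$ for $t\in T_i$. All arcs other than those of the form $v^-v^+$ have infinite capacity. We identify a vertex with its unit arc.

Let $S_i\subseteq S$ be a minimal set separating $s_i$ from $T_i$. Let $X_i$ be the set of nodes reachable from $s^\circ$ in $N_i-S_i$. It is an admissible side.

### 5.2 Branching steps

**Branching step B: flows.** For each $i$, we guess the pair $(A_i,\mathcal P_i)$ that Lemma 4.1 provides for $X_i$. As in the proof of Theorem 1.3, $X_i$ is then a minimum side of $N_i+A_i$. Each $P\in\mathcal P_i$ contains exactly one vertex $z_P$ of $S_i$.

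Let $V_P$ be the set of vertices whose unit arcs lie on $P$, and let $<_P$ be their order along $P$. The path $P$ meets $X_i$ in a prefix. So every $w\in V_P\setminus S$ satisfies the following:

- **(F1)** If $s_i$ reaches $w$ in $G-S$, then $w<_Pz_P$.
- **(F2)** If $w$ reaches $T_i$ in $G-S$, then $z_P<_Pw$.

Consecutive vertices of $V_P$ need not be connected in $G$, because $P$ may use arcs of $A_i$. The next lemma recovers enough connectivity.

**Lemma 5.3.** *For each $P\in\mathcal P_i$, one can compute in polynomial time a family $\mathcal L_P$ of at most $(k+2)!$ subsets of $V_P$ with the following property. If the guesses so far are correct, then some $L\in\mathcal L_P$ contains $z_P$ and splits into at most $6k+5$ segments, called pieces. Each piece either is a single vertex of $S$, or has one source that reaches all its vertices in $G-S$.*

*There is likewise a family $\mathcal L'_P$ in which each piece either is a single vertex of $S$, or has one sink that all its vertices reach in $G-S$.*

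*Proof.* Consider $v\in V_P$ whose arc leaves some minimum side of $N_i+A_i$. Let $Y(v)$ be the largest such side, which a flow computation finds. Let $R(v)$ be the set of nodes reachable from $s^\circ$ inside $Y(v)$ using only arcs of $N_i$.

Let $v_1<_P\dots<_Pv_m$ be those vertices $v$ for which $Y(v)$ is defined and $v^-\in R(v)$. The vertex $z_P$ is among them, because $X_i\subseteq Y(z_P)$.

Minimum sides meet $P$ in prefixes. Hence $v_{\theta+1}^-\notin Y(v_\theta)$, and $Y(v_\theta)\cup Y(v_{\theta+1})$ is a minimum side that $v_{\theta+1}$ leaves. It follows that $Y(v_\theta)\subseteq Y(v_{\theta+1})$ and $R(v_\theta)\subseteq R(v_{\theta+1})$.

Grow an out-tree of $N_i$ from $s^\circ$ that spans first $R(v_1)$, then $R(v_2)$, and so on. Give time $\theta$ to the nodes added in stage $\theta$, which include $v_\theta^-$. Below $v_\theta^-$ attach a new leaf of time $\theta$ that represents $v_\theta$. Delete all nodes that have no new leaf below them.

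An edge crossing $\theta$ is an arc of $N_i$ that leaves $R(v_\theta)$, and so it leaves $Y(v_\theta)$. There are at most $k$ such arcs. Let $\mathcal L_P$ be the partition given by Lemma 3.4, and let $L$ be the set containing $z_P$.

Let $J$ be the set of tree nodes that have a member of $L$ below them and whose parent is the root or a node $u^+$ with $u\in S$. Since $L$ is aligned, $|J|\le2k+2$, and the members of $L$ below each node of $J$ form a segment. Cut $L$ at both ends of these segments, and on both sides of each vertex of $S\cap L$. This gives at most $6k+5$ pieces.

Consider a piece that is not a vertex of $S$. All its members $w$ have the same ancestors in $J$, and these include a child of the root. Let $p$ be the lowest of them. The tree path from $p$ to $w^-$ uses no arc of $S$, since the node following the head of such an arc would be a lower member of $J$.

The node $p$ is a source or has the form $u^-$. In the second case $u\notin S$, because either $u=w$ or the path starts with the arc $u^-u^+$. As the shadow is empty, some source reaches $u$ in $G-S$. In both cases one source reaches the whole piece.

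For $\mathcal L_P'$, reverse all arcs and exchange $s^\circ$ with $t^\circ$. The only point to check is that $z_P$ is retained. By minimality of $S_i$, the node $z_P^+$ reaches $t^\circ$ in $N_i$ outside $X_i$. It therefore does so outside the smallest minimum side that $z_P$ leaves. ∎

**Branching step C: groups.** We guess the partition of all flow paths into at most $k$ *groups*, where $P$ and $Q$ are in one group if and only if $z_P=z_Q$. Two paths of one group belong to different flows.

**Branching step D: pieces.** For each flow path $P$, we guess the sets $L_P\in\mathcal L_P$ and $L_P'\in\mathcal L'_P$ from Lemma 5.3.

The next lemma is the only place in the proof of Lemma 5.1 where the slack is used.

**Lemma 5.4.** *Assume all guesses are correct. Let $P\in\mathcal P_i$ and $Q\in\mathcal P_j$, where $i\neq j$ and $z_P=z_Q=z$. Then $z$ is $(6k+5)$-simple in the set $D=L_P\cap L'_Q$ with the orders $<_P$ and $<_Q$.*

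*Proof.* Let $w\in\mathrm{inv}(z)$, so $z<_Pw$ and $w<_Qz$. It suffices to show that the piece of $L_P$ or the piece of $L'_Q$ containing $w$, restricted to $D$, lies within $\mathrm{inv}(z)$. This is trivial if $w\in S$, so assume $w\notin S$.

Let $s$ be the source of the first piece and $t$ the sink of the second. Then $s$ reaches $t$ in $G-S$ through $w$, so $s$ is exempt for $t$. By (F1) for $P$, we have $s\ne s_i$. By (F2) for $Q$, we have $t\notin T_j$. If $s\ne s_j$ and $t\notin T_i$, then $s,s_i,s_j$ are three distinct sources exempt for $t$. This is impossible, so $s=s_j$ or $t\in T_i$.

Suppose $s=s_j$. By (F1) for $Q$, all members of the first piece that lie in $D$ precede $z$ on $Q$. They all follow $z$ on $P$, because the piece is a segment of $L_P$ that contains $w$ but not $z$.

Suppose $t\in T_i$. By (F2) for $P$, all members of the second piece that lie in $D$ follow $z$ on $P$. They all precede $z$ on $Q$, because the piece is a segment of $L'_Q$ that contains $w$ but not $z$. ∎

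**Branching step E: segment reversions.** In each group $K$, fix a path $P$. For every other $Q\in K$, apply Lemma 3.3 to $L_P\cap L'_Q$ with $c=6k+5$, and guess a listed set that contains $z_P$.

Let $D_K$ be the intersection of $V_P$ with all sets guessed for $K$. We discard the branch if $D_K$ is empty. For each $Q\in K$, the set $D_K$ has height $O(k)$ with respect to $<_P$ and $<_Q$. In the correct branch it contains $z_P$.

### 5.3 CSP formulation

For each group $K$, with its fixed path $P$, we create one tree with domain $[|D_K|]$ and root $x_P$. For every other $Q\in K$, we attach to $x_P$ a path that ends in a variable $x_Q$. The edges of this path carry the $O(k)$ segment reversions from Observation 3.2. Finally, for every $Q\in K$, we attach to $x_Q$ a variable $\bar x_Q$ by the reversion of the whole domain.

An assignment that respects the edges of this tree is the same as a choice of one vertex of $D_K$. We denote this vertex by $y_Q$, for each $Q\in K$. The value of $x_Q$ is its rank in $(D_K,<_Q)$.

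For each $i$ and each ordered pair $P,Q\in\mathcal P_i$, including $P=Q$, we add the following constraint:

> No link for $\mathcal P_i$ in $N_i+A_i$ leads from a node of $P$ at or before $y_P^-$ to a node of $Q$ at or after $y_Q^+$.

This condition is preserved when $y_P$ moves earlier or $y_Q$ moves later. It is therefore a downwards-closed constraint on $(x_P,\bar x_Q)$, and it can be computed in polynomial time.

**Lemma 5.5.** *If all guesses are correct, then the Forest CSP instance is satisfiable. In every branch, a satisfying assignment yields a solution.*

*Proof.* In the correct branch, choose $y_P=z_P$ for all $P$. The only arcs leaving $X_i$ are those of $S_i$, and they are unit arcs of $\mathcal P_i$. So no link leaves $X_i$, and all constraints hold.

Conversely, a satisfying assignment chooses at most $k$ vertices, one for each group. Fix $i$. If $\mathcal P_i$ is empty, then $s_i$ does not reach $T_i$ at all, since $\mathcal P_i$ is a maximum flow. Otherwise, let $C$ be the set of nodes reachable by a link from a node at or before $y_P^-$ on some $P\in\mathcal P_i$.

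The set $C$ contains $s^\circ$. By the constraints, it contains no node at or after $y_Q^+$ on any $Q\in\mathcal P_i$. In particular, $t^\circ\notin C$.

Any arc leaving $C$ must be a unit arc of some $Q\in\mathcal P_i$. It does not follow $y_Q$, since its tail is in $C$. It does not precede $y_Q$, since its head is outside $C$. So it is $y_Q$. The chosen vertices therefore separate $s_i$ from $T_i$. ∎

### 5.4 Wrap up

*Proof of Lemma 5.1.* There are at most $rk$ flow paths. The branching steps have the following numbers of outcomes.

| Step | Outcomes |
|---|---|
| A | $2^{O(k^2)}\log^2n$ |
| B | $(k\log n)^{O(rk^2)}$ |
| C | $k^{rk}$ |
| D | $((k+2)!)^{2rk}$ |
| E | $(\log n)^{O(rk^2)}$ |

By (1), their product is $2^{O(rk^2\log(rk))}n$. Each branch produces a Forest CSP instance with $O(rk^2)$ variables and constraints. Theorem 3.1 solves it in time $2^{O(rk^2\log(rk))}n^{O(1)}$. Correctness follows from Lemma 5.5. ∎

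### 5.5 Many sources

We reduce the number of sources to $O(k)$ by iterative compression [12]. The argument that limits the relevant sources is a variant of the anti-isolation lemma of [11]. It uses the following standard fact.

**Lemma 5.6** (important separators; see [4]). *Given a digraph $H$, vertices $a,b$, and an integer $p$, one can list at most $4^p$ vertex sets in time $4^pn^{O(1)}$. Each has size at most $p$, avoids $a$ and $b$, and separates $a$ from $b$. For every set $C$ with these three properties, some listed $C'$ is such that every vertex that reaches $b$ in $H-C$ also reaches $b$ in $H-C'$.*

*Proof of Theorem 1.2.* Normalize the terminals as in Section 5.1, and insert the non-terminal vertices one at a time. It then suffices to find a solution when we are given a set $W$ of at most $k+1$ non-terminal vertices that meets all demand paths.

Let $S$ be a solution, and let $W'$ be the set of vertices of $W\setminus S$ that reach a sink in $G-S$. For $w\in W'$, let $\Sigma(w)$ be the set of sources that reach $w$ in $G-S$. They are all exempt for one sink, so $|\Sigma(w)|\le2$.

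*Guessing $\Sigma(w)$.* Obtain $H$ from $G$ by adding a vertex $a$ with arcs to all sources. The set $C=S\cup\Sigma(w)$ separates $a$ from $w$ in $H$. Let $C'$ be the set that Lemma 5.6 provides for $C$, with $b=w$ and $p=k+2$.

Each $s\in\Sigma(w)$ has an out-neighbor that reaches $w$ in $H-C$, because sources have no incoming arcs in $G$. This neighbor also reaches $w$ in $H-C'$, which forces $s\in C'$. So $\Sigma(w)$ is a subset of size at most two of a listed set. Hence there are $2^{O(k^2)}$ options for $W'$ and all sets $\Sigma(w)$ together.

*The new instance.* For each option, let $\Sigma'=\bigcup_{w\in W'}\Sigma(w)$ and modify the instance as follows.

1. Identify all sources outside $\Sigma'$ into one source $s_0$. It is exempt for a sink if and only if one of the identified sources was.
2. For each $w\in W'$, add a sink $t_w$ and the arc $wt_w$. The sources exempt for $t_w$ are exactly those of $\Sigma(w)$.
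3. Add a source $s_\infty$ with arcs to all vertices of $W\setminus W'$. It is exempt for no sink.

The new instance has at most $2k+4$ sources and slack at most two.

For the correct option, $S$ solves the new instance. The demands at $s_0$ and at the sinks $t_w$ hold by construction. The source $s_\infty$ reaches no old sink, by the definition of $W'$. It reaches no $t_w$ either, since $w$ reaches an old sink.

Conversely, consider a solution of any new instance, and suppose that an original demand path survives it. The path cannot start in $\Sigma'$, since those demands were kept. It passes through some $w\in W$. If $w\in W'$, then $s_0$ reaches $t_w$. Otherwise $s_\infty$ reaches a sink. Both are impossible.

Lemma 5.1 solves each new instance in time $2^{O(k^3\log k)}n^{O(1)}$, which proves the theorem. ∎

## 6 Conclusions

We prove no lower bounds, and the exponents above may not be optimal. Lemma 4.1 pays for up to $k$ dirty positions in each of up to $k$ rounds. If each cut arc could be charged only a constant number of times, flow-augmentation would cost $2^{O(k\log k)}$. A bound below $2^{O(k^2)}$ for three pairs would also need savings in shadow removal, in steps D and E, and in the size of the Forest CSP instance.

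Theorem 1.2 and the hardness of four pairs settle the complexity of Directed Multicut as a function of the slack. Some demand patterns of larger slack are nevertheless tractable, for example those obtained from Theorem 1.2 by reversing all arcs. Which fixed demand patterns give a fixed-parameter tractable problem?
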